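\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathscr F}}
\def\Dw{{\mathrm{Dw}}}
\def\ul#1{\underline{#1}}
\def\ol#1{\overline{#1}}

\begin{document}
\title{Special values of Dwork's $p$-adic hypergeometric functions
in polynomial time by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura proved, by means of rigid cohomology, that the special values of Dwork's
$p$-adic hypergeometric function attached to ${}_2F_1$ can be computed modulo $p^n$
in $O(n^4(\log n)^3)$ bit operations.
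We give a short elementary proof.
The truncated series in Dwork's congruence, which have up to $p^n$ terms, are summed
one base-$p$ digit at a time with the help of a difference table of length $2n$.
This takes $O(n^4)$ bit operations with naive arithmetic, and it works for
${}_sF_{s-1}$ with any $s$, any prime $p$ and any upper parameters in $\Z_p$.
\end{abstract}

\section{Introduction}
Fix a prime $p$, an integer $s\geq2$ and $\ul a=(a_1,\ldots,a_s)\in\Z_p^s$, and
write $W=W(\ol\F_p)$ for the ring of Witt vectors. We study the series
\[
F_{\ul a}(t)=\sum_{k=0}^\infty\frac{(a_1)_k}{k!}\cdots\frac{(a_s)_k}{k!}\,t^k,
\qquad
\cF^\Dw_{\ul a}(t)=\frac{F_{\ul a}(t)}{F_{\ul a'}(t^p)},
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$ and $\ul a'$ is the Dwork prime
(\S\ref{def-sect}). The second one is {\it Dwork's $p$-adic hypergeometric function}.
Let a subscript $<m$ indicate that the terms of degree $\geq m$ are discarded.
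The congruences of Dwork \cite{Dw} show that the limit
\begin{equation}\label{intro-lim}
\cF^\Dw_{\ul a}(\alpha):=\lim_{n\to\infty}
\frac{F_{\ul a}(t)_{<p^n}}{[F_{\ul a'}(t^p)]_{<p^n}}\bigg|_{t=\alpha}
\end{equation}
exists for every $\alpha\in W$ such that
\begin{equation}\label{intro-cond}
F_{\ul a'}(t)_{<p^n}\big|_{t=\alpha}\in W^\times\quad\text{for all }n\geq1.
\end{equation}
The $n$-th ratio in \eqref{intro-lim} gives this special value modulo $p^n$, but its
numerator has $p^n$ terms.

Asakura \cite{As} found an algorithm of bit complexity $O(n^4(\log n)^3)$ in the
following case: $\ul a=(a,b)$ with $a\in\frac1N\Z$, $b\in\frac1M\Z$, $0<a,b<1$,
$p>\max(N,M)$, and $\alpha\in W^\times\setminus(1+pW)$ satisfies \eqref{intro-cond}.
His proof determines integral bases for the cohomology of the curves
$(1-x^N)(1-y^M)=t$ near the singular fibers, finds the Frobenius matrix with the help
of a regulator formula, and bounds its overconvergence following Kedlaya and Tuitman
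\cite{KT}. He also proposed an extension to $s\geq3$.
Afterwards Kedlaya \cite{Ke} made Dwork's Frobenius structures on hypergeometric
equations of any order explicit and indicated how to compute them.
Caruso, Mezzarobba, Takayama and Vaccon \cite{CMTV} evaluated solutions of $p$-adic
differential equations in quasi-linear time inside their discs of convergence, with an
application to logarithmic derivatives related to Dwork's functions.

In this paper we show that neither cohomology nor differential equations are needed,
because the two long sums in \eqref{intro-lim} can themselves be computed quickly.

\medskip

\noindent{\bf Main result}.
{\it Let $p$, $s$ and $\ul a\in\Z_p^s$ be arbitrary, and let $\alpha\in W$ satisfy
\eqref{intro-cond}. Given $\ul a$ modulo $p^{2n}$ and $\alpha$ modulo $p^n$,
the algorithm of \S\ref{algorithm-sect} computes
\[
\cF^\Dw_{\ul a}(\alpha)\mod p^nW
\]
using $O(n^3)$ additions and subtractions, and $O(n^2)$ multiplications and inversions
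of units, in $W/p^nW$. If $\alpha$ modulo $p^n$ is written over $\F_{p^d}$, the bit
complexity with naive arithmetic is $O(d^2n^4)$.
The implied constants depend only on $p$ and $s$.}

\medskip

Such a degree $d$ always exists, and it only measures the size of the input $\alpha$.
The estimate in \cite{As} implicitly treats it as a constant
(see \S\ref{bit-sect}). With the same convention our bound is $O(n^4)$.
We thus obtain Asakura's theorem, without the logarithmic factor, together with its
extension to all $s$.

\medskip

The proof runs as follows. Consider weighted sums $\sum_kC_{\ul a}(k)\alpha^kf(k)$,
where $C_{\ul a}(k)$ is the $k$-th coefficient of $F_{\ul a}(t)$.
Summation over the last base-$p$ digit of $k$ produces a sum of the same shape which is
$p$ times shorter, with $(\ul a',\alpha^p)$ in place of $(\ul a,\alpha)$ and with a new
weight $f$. After $n$ rounds a single term is left.
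The point is that every weight which occurs is, modulo $p^n$, a polynomial in $k$ of
degree $<2n$, however many rounds have been made. It is therefore enough to keep its
first $2n$ values. Apart from the cost of basic arithmetic, the only result quoted in
the proof is Dwork's congruence, on which the definition \eqref{intro-lim} already rests.

The ingredients have the following origins.
The factorization of $(a)_{pk+r}$ in Proposition \ref{digit-prop} is classical
(cf.\ \cite[\S1]{Dw}), and Lemma \ref{adm-lem} (4) is an elementary substitute for the
local analyticity of Morita's gamma function \cite{Mo}.
Granville \cite{Gr} computes a single binomial coefficient modulo $p^n$ digit by digit,
recovering long products of integers prime to $p$ from a few short ones.
Our recursion is a variant of the linear $p$-schemes of Rowland and Zeilberger
\cite{RZ}, and the weights $1$ and $k$ already occur in Gessel's congruence modulo
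$p^2$ for the Ap\'ery numbers \cite{Ge}.
The closest work in method is that of Beukers \cite{Be}, who uses the Cartier operator
to construct schemes modulo $p^n$ with $O(n^{v+1})$ states for the constant terms of the
powers of a Laurent polynomial in $v$ variables. This applies, after rescaling $t$, to
special parameters such as $(\frac12,\frac12)$.
Here no such representation is required, and $2n$ states suffice.

\section{Dwork's $p$-adic Hypergeometric functions}
\subsection{Definition}\label{def-sect}
For $a\in\Z_p$, exactly one of $a,a+1,\ldots,a+p-1$ is divisible by $p$.
We write it as $pa'$ and call $a'$ the {\it Dwork prime} of $a$. For instance $1'=1$.
Put $a^{(0)}=a$ and $a^{(i+1)}=(a^{(i)})'$, and apply these operations to $\ul a$
componentwise. For $k\in\N=\{0,1,2,\ldots\}$ put
\[
C_a(k):=\frac{(a)_k}{k!}=(-1)^k\binom{-a}{k}\in\Z_p,\qquad
C_{\ul a}(k):=C_{a_1}(k)\cdots C_{a_s}(k).
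\]
The numerator and the denominator in \eqref{intro-lim} are then
\[
P_n(t):=\sum_{0\leq k<p^n}C_{\ul a}(k)t^k,\qquad
Q_n(t):=\sum_{0\leq k<p^{n-1}}C_{\ul a'}(k)t^{pk}.
\]

\subsection{Dwork's congruence relations}
\begin{thm}[{Dwork \cite[p.~37, Theorem 2, and p.~45]{Dw}}]\label{Dwork-thm}
For all $\ul a\in\Z_p^s$ and $n\geq1$,
\[
\cF^\Dw_{\ul a}(t)\equiv P_n(t)/Q_n(t)\mod p^n\Z_p[[t]].
\]
\end{thm}

\begin{cor}\label{value-cor}
Under \eqref{intro-cond}, each $Q_n(\alpha)$ is a unit and
$\cF^\Dw_{\ul a}(\alpha)\equiv P_n(\alpha)/Q_n(\alpha)$ modulo $p^nW$.
\end{cor}
\begin{proof}
We have $Q_1=1$ and $Q_n(t)\equiv(F_{\ul a'}(t)_{<p^{n-1}})^p$ modulo $p$, so
$Q_n(\alpha)$ is a unit. For $m\geq n$ the polynomial $P_mQ_n-P_nQ_m$ lies in
$p^n\Z_p[t]$ by Theorem \ref{Dwork-thm}. Evaluate it at $\alpha$, divide by
$Q_m(\alpha)Q_n(\alpha)$, and let $m\to\infty$.
\end{proof}

\section{Summation by Digits}
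\subsection{Admissible sequences}
We say that a sequence $g:\N\to W$ has {\it degree $\leq\delta$} if it is given by a
polynomial of degree $\leq\delta$ over $W[1/p]$. Thus the values are integral, while the
coefficients need not be. Put $\Delta g(k):=g(k+1)-g(k)$.
If $g$ has degree $\leq\delta$, then $\Delta^{\delta+1}g=0$.
If $\Delta g$ has degree $\leq\delta$, then $g$ has degree $\leq\delta+1$, because
$\Delta\binom{k}{j+1}=\binom kj$.

Call a sequence $f:\N\to W$ {\it admissible} if it has an expansion
\begin{equation}\label{adm-eq}
f=\sum_{e=0}^\infty p^eg_e,\qquad\text{where $g_e:\N\to W$ has degree $\leq2e$.}
\end{equation}

\begin{lem}\label{adm-lem}
\begin{enumerate}
\item[$(1)$]
The admissible sequences form a $W$-algebra under pointwise operations.
If $f$ is admissible and $r\in\N$, then $k\mapsto f(pk+r)$ is admissible.
\item[$(2)$]
If $f$ is admissible, then $\Delta^{2n}f\equiv0$ modulo $p^n$ for all $n\geq1$.
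\item[$(3)$]
If $\varphi\in\Z_p[[x]]$, then $k\mapsto\varphi(pk)$ is admissible.
\item[$(4)$]
If $\varphi\in\Z_p[[x]]$ and $\varphi(0)\equiv1$ modulo $p$, then
$k\mapsto\prod_{0\leq j<k}\varphi(pj)$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) When two expansions \eqref{adm-eq} are multiplied, the exponents of $p$ add and so
do the degrees. Linear combinations and the substitution $k\mapsto pk+r$ preserve the
degree bounds.

(2) The operator $\Delta^{2n}$ kills the terms of \eqref{adm-eq} with $e<n$, and the sum
of the other terms has values in $p^nW$.

(3) If $\varphi=\sum c_ex^e$, take $g_e(k)=c_ek^e$.

(4) Write $\varphi=1+pc_0+\sum_{i\geq1}c_ix^i$. Put $h_1(k)=c_0+c_1k$, and
$h_i(k)=c_ik^i$ for $i\geq2$. Then $h_i$ has degree $\leq i$ and
$\varphi(pk)=1+\sum_{i\geq1}h_i(k)p^i$. Define $g_e(k)\in\Z_p$ by
\begin{equation}\label{prod-eq}
\prod_{0\leq j<k}\Bigl(1+\sum_{i\geq1}h_i(j)z^i\Bigr)=\sum_{e\geq0}g_e(k)z^e
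\quad\text{in }\Z_p[[z]].
\end{equation}
We have $g_0=1$, and comparison of \eqref{prod-eq} for $k$ and $k+1$ gives
\[
\Delta g_e=\sum_{i=1}^eh_i\,g_{e-i}\qquad(e\geq1).
\]
By induction on $e$, the $i$-th summand has degree $\leq i+2(e-i)\leq2e-1$, and hence
$g_e$ has degree $\leq2e$. Now put $z=p$ in \eqref{prod-eq}.
\end{proof}

\subsection{Removing one digit}
For $a\in\Z_p$ and $0\leq r<p$ define
\begin{equation}\label{rho-eq}
q_a(x):=\prod_{\substack{0\leq l<p\\ p\,\nmid\,a+l}}(x+a+l),\qquad
\rho_{a,r}(k):=\frac{(pk+a)_r}{(pk+1)_r}\prod_{0\leq j<k}\frac{q_a(pj)}{q_1(pj)},
\end{equation}
and put $\rho_{\ul a,r}:=\rho_{a_1,r}\cdots\rho_{a_s,r}$.
All the denominators in \eqref{rho-eq} are integers prime to $p$.

\begin{prop}\label{digit-prop}
The sequence $\rho_{\ul a,r}$ is admissible, and
\[
C_{\ul a}(pk+r)=\rho_{\ul a,r}(k)\,C_{\ul a'}(k)\qquad(k\in\N,\ 0\leq r<p).
\]
\end{prop}
\begin{proof}
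By Lemma \ref{adm-lem} (1) it suffices to treat a single parameter $a$.
The polynomials $(x+1)_r$ and $q_1(x)$ have the unit constant terms $r!$ and $(p-1)!$,
so $(x+a)_r/(x+1)_r$ and $q_a(x)/q_1(x)$ lie in $\Z_p[[x]]$.
The factors of $q_a(0)$ represent each nonzero class modulo $p$ once, so
$q_a(0)/q_1(0)\equiv1$ modulo $p$.
Hence $\rho_{a,r}$ is admissible by Lemma \ref{adm-lem} (3), (4) and (1).

By the definition of $a'$ we have $(pj+a)_p=p(j+a')\,q_a(pj)$. Therefore
\[
(a)_{pk+r}=p^k\,(a')_k\,(pk+a)_r\prod_{0\leq j<k}q_a(pj).
\]
Divide this by the same identity for $a=a'=1$.
\end{proof}

\begin{thm}\label{sum-thm}
Let $\alpha\in W$ and let $f_0$ be an admissible sequence. Define
\begin{equation}\label{rec-eq}
f_{i+1}(k):=\sum_{r=0}^{p-1}\alpha^{rp^i}\rho_{\ul a^{(i)},r}(k)\,f_i(pk+r)
\qquad(i\geq0).
\end{equation}
Then every $f_i$ is admissible, and for every $m\geq0$
\[
\sum_{0\leq k<p^m}C_{\ul a}(k)\,\alpha^kf_0(k)=f_m(0).
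\]
\end{thm}
\begin{proof}
Admissibility follows by induction from Lemma \ref{adm-lem} (1) and Proposition
\ref{digit-prop}. For $0\leq i\leq m$ put
\[
S_i:=\sum_{0\leq l<p^{m-i}}C_{\ul a^{(i)}}(l)\,\alpha^{lp^i}f_i(l).
\]
If $i<m$, write $l=pk+r$ with $0\leq r<p$ and apply Proposition \ref{digit-prop} to
$\ul a^{(i)}$. Summing over $r$ first gives $S_i=S_{i+1}$. Hence $S_0=S_m=f_m(0)$.
\end{proof}

\section{Computing Dwork's $p$-adic Hypergeometric functions}
\subsection{Algorithm}\label{algorithm-sect}
\noindent{\bf Notation.}
Fix $n\geq1$. The {\it table} of a sequence $f$ is the vector
\[
\bigl(f(0),f(1),\ldots,f(2n-1)\bigr)\mod p^n.
\]
Let $f_i$ be the sequences \eqref{rec-eq} with $f_0=1$.
A Dwork prime loses one digit of precision, so $\ul a$ modulo $p^{2n}$ gives
$\ul a^{(0)},\ldots,\ul a^{(n)}$ modulo $p^n$. From here on all arithmetic is modulo $p^n$.

\medskip

Begin with the table $(1,\ldots,1)$ of $f_0$. For $i=0,\ldots,n-1$, the following round
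turns the table of $f_i$ into that of $f_{i+1}$.

\medskip

\noindent{\bf Step 1}.
{\it Find $f_i(k)$ for $0\leq k<2pn$.}
Repeated differences of the table give the vector $(\Delta^jf_i(k))_{0\leq j<2n}$ at
$k=0$. Move this vector from $k$ to $k+1$ by the rule
\[
\Delta^jf_i(k+1)=\Delta^jf_i(k)+\Delta^{j+1}f_i(k)\qquad(0\leq j<2n).
\]
The one missing entry $\Delta^{2n}f_i(k)$ is zero modulo $p^n$, by Theorem \ref{sum-thm}
and Lemma \ref{adm-lem}~(2).

\medskip

\noindent{\bf Step 2}.
{\it Find $\rho_{\ul a^{(i)},r}(k)$ for $0\leq k<2n$ and $0\leq r<p$.}
Use \eqref{rho-eq}, keeping running products as $k$ and $r$ increase.
Only units are inverted, so no precision is lost.

\medskip

\noindent{\bf Step 3}.
{\it Find $f_{i+1}(k)$ for $0\leq k<2n$.}
Use \eqref{rec-eq}. Since $pk+r<2pn$, the values $f_i(pk+r)$ are known from Step 1.
Raise $\alpha^{p^i}$ to the $p$-th power for the next round.

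\medskip

By Theorem \ref{sum-thm}, the first entry of the last table is $f_n(0)=P_n(\alpha)$.
A second run, with $n-1$ rounds and with $(\ul a',\alpha^p)$ in place of
$(\ul a,\alpha)$, gives $Q_n(\alpha)$ modulo $p^n$.
The output is $P_n(\alpha)/Q_n(\alpha)$, which is $\cF^\Dw_{\ul a}(\alpha)$ modulo $p^n$
by Corollary \ref{value-cor}.

\begin{exmp}
Take $p=5$, $\ul a=\ul a'=(\frac12,\frac12)$, $\alpha=2$ and $n=2$.
The table of $f_1$ is $(13,18,23,3)$, and the numbers
$2^{5r}\rho_{\ul a,r}(0)=2^{5r}C_{\ul a}(r)$ are $1,8,19,0,0$ modulo $25$. Hence
\[
P_2(2)\equiv13+8\cdot18+19\cdot23\equiv19,\qquad Q_2(2)\equiv1+8+19\equiv3,
\]
and $\cF^\Dw_{\ul a}(2)\equiv19/3\equiv23$ modulo $25$.
This agrees with the value $7213582472073$ modulo $5^{20}$ given in \cite[\S1]{As}.
\end{exmp}

\subsection{Bit Complexity}\label{bit-sect}
Step 1 consists of at most $2n^2$ subtractions and $4pn^2$ additions, with no
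multiplication. Steps 2 and 3 consist of $O(spn)$ ring operations and inversions.
There are $2n-1$ rounds in all. So the algorithm makes $O(n^3)$ additions and
subtractions and $O(n^2)$ multiplications and inversions. Every inversion except that of
$Q_n(\alpha)$ takes place in $\Z/p^n\Z$.

To count bits, note that the first $n$ Witt components of $\alpha$ lie in a finite field
$\F_{p^d}$. The input $\alpha$ modulo $p^n$ is thus given in a ring
\[
W(\F_{p^d})/p^n=(\Z/p^n\Z)[x]/(\mu(x)),
\]
with $\mu$ monic of degree $d$ and irreducible modulo $p$, and the whole computation
stays in this ring. With naive arithmetic (see \cite[Chapters 1, 2]{BZ}) an addition
there costs $O(dn)$ bit operations and a multiplication costs $O(d^2n^2)$.
An inversion in $\Z/p^n\Z$ costs $O(n^2)$ by Euclid's algorithm.
We invert $Q_n(\alpha)$ first modulo $p$, at cost $O(d^2)$, and then lift the inverse by
$O(\log n)$ Newton steps $y\mapsto y(2-Q_n(\alpha)y)$.
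The Dwork primes cost $O(n^2)$, as does the reduction of fixed rational parameters
modulo $p^{2n}$. The total is
\[
O(n^3)\cdot O(dn)+O(n^2)\cdot O(d^2n^2)=O(d^2n^4).
\]
This proves the Main result.\qed

\medskip

Some dependence on $d$ belongs to the problem, since the input and the output each have
$dn$ digits. It is present in the algorithm of \cite{As} as well, whose Step 1
multiplies power series of length proportional to $n$ with coefficients depending on
$\alpha$; there it is absorbed in the constant.

\subsection{Complements}
The following two remarks are not used above.

\begin{rem}
For fixed $d$, fast arithmetic lowers the bound to $O(n^3\log n)$.
Indeed, by Lemma \ref{adm-lem} (2) the series $(1-z)^{2n}\sum_kf_i(k)z^k$ is, modulo
$p^n$, a polynomial of degree $<2n$, which is determined by the table of $f_i$.
So Step 1 amounts to two truncated multiplications, by $(1-z)^{2n}$ and by
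$(1-z)^{-2n}$; these two series are found once, with $O(n^2)$ additions.
Kronecker substitution turns the multiplications into products of integers with
$O(n^2)$ bits, which cost $O(n^2\log n)$, since two $L$-bit integers can be multiplied in
time $O(L\log L)$ \cite{HH}. Steps 2 and 3 obey the same bound when divisions and
inversions are done by Newton's method. We do not claim that this bound is optimal.
\end{rem}

\begin{rem}
The algorithm in \cite[\S5.2]{As} also evaluates $F'_{\ul a}(t)/F_{\ul a}(t)$ and
$F_{\ul a}(t)/F_{\ul a'}(ct^p)$ for $c\in1+pW$. Ours does so at the same cost as before.
Put $G_{\ul a,n}(t):=F_{\ul a}(t)/F_{\ul a}(t)_{<p^n}$ for $n\geq0$.
Theorem \ref{Dwork-thm} says that $G_{\ul a,n}(t)\equiv G_{\ul a',n-1}(t^p)$ modulo $p^n$.
Differentiation and induction on $n$ give $\frac{d}{dt}G_{\ul a,n}\equiv0$ modulo $p^n$,
for all $\ul a$. As $c^k-1\in pkW$, it follows that
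$G_{\ul a',n-1}(ct^p)\equiv G_{\ul a',n-1}(t^p)$ modulo $p^n$. Hence
\[
\frac{F'_{\ul a}(t)}{F_{\ul a}(t)}\equiv\frac{P_n'(t)}{P_n(t)},\qquad
\frac{F_{\ul a}(t)}{F_{\ul a'}(ct^p)}\equiv\frac{P_n(t)}{[F_{\ul a'}(ct^p)]_{<p^n}}
\mod p^nW[[t]].
\]
As in Corollary \ref{value-cor}, the right-hand sides give the special values modulo
$p^n$ at any $\alpha\in W^\times$ where their denominators are units for all $n$.
For the first, make $n$ rounds starting from $f_0(k)=pk$, with precision $p^{n+1}$ and
tables of length $2n+2$. By Theorem \ref{sum-thm} this gives $p\alpha P'_n(\alpha)$ modulo
$p^{n+1}$. For the second, replace $\alpha^p$ by $c\alpha^p$ in the second run.
\end{rem}

\end{document}
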